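# A short proof of the Moroz–Muratov theorem on critical ground states with a vanishing parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moroz and Muratov proved that, for the critical exponent $p=2N/(N-2)$ and $q>p$, the ground state of $-\Delta u+\varepsilon u-u^{p-1}+u^{q-1}=0$ in $\mathbb R^N$ converges after rescaling to the Aubin–Talenti function as $\varepsilon\to0$. They also found the order of the rescaling in every dimension $N\ge3$. We give a short proof based on one monotonicity formula, the inequalities of Hölder and Gronwall, and Plancherel's theorem. It uses no variational characterization, compactness theorem or elliptic estimate, and it gives the exact leading constants.

## 1. The theorem and earlier work

Fix $N\ge3$ and $q>p:=\frac{2N}{N-2}$, and consider

$$
-\Delta u+\varepsilon u-u^{p-1}+u^{q-1}=0\quad\text{in }\mathbb R^N. \tag{1}
$$

There is $\varepsilon_*>0$ such that, for $0<\varepsilon<\varepsilon_*$, equation (1) has a positive solution $u_\varepsilon\in H^1\cap L^q$, unique up to translation. It is called the *ground state*. After a translation,

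$$
u_\varepsilon \text{ is } C^2,\text{ positive, radial, nonincreasing in } |x|,\text{ and exponentially decaying.} \tag{2}
$$

These classical facts [S, BL, GNN, ST] are also the starting point of [MM]. We use only (1) and (2), and we assume no uniformity in $\varepsilon$ of the decay.

The Aubin–Talenti function

$$
U(x)=\Big(1+\frac{|x|^2}{N(N-2)}\Big)^{-\frac{N-2}{2}}
$$

solves $-\Delta U=U^{p-1}$ and belongs to $L^s$ for $s>\frac N{N-2}$. Put

$$
\kappa=\frac{2(q-p)}{q(p-2)},\qquad K=\kappa\int U^q .
$$

Integrals without limits are over $\mathbb R^N$, and radial functions are also regarded as functions of $r=|x|$. We write $A\simeq B$ if $A/B\to1$ as $\varepsilon\to0$, and $A\sim B$ if $A/B$ stays between two positive constants for small $\varepsilon$. The norm of $D^1(\mathbb R^N)$ is $\|\nabla\cdot\|_2$. Convergence in $C^2(\mathbb R^N)$ means uniform convergence on $\mathbb R^N$ of all derivatives of order at most two.

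**Theorem.** *Let $\lambda_\varepsilon=u_\varepsilon(0)^{-\frac{2}{N-2}}$ and $v_\varepsilon(x)=\lambda_\varepsilon^{\frac{N-2}{2}}u_\varepsilon(\lambda_\varepsilon x)$. As $\varepsilon\to0$, we have $v_\varepsilon\to U$ in $D^1(\mathbb R^N)$, in $C^2(\mathbb R^N)$, and in $L^s(\mathbb R^N)$ for every $s>\frac N{N-2}$, in particular in $L^q(\mathbb R^N)$. Moreover,*

$$
u_\varepsilon(0)\simeq
\begin{cases}
\big(K^{-1}\|U\|_2^2\,\varepsilon\big)^{\frac1{q-2}}, & N\ge5,\\[3pt]
\big(q(q-1)\,\varepsilon\log\frac1\varepsilon\big)^{\frac1{q-2}}, & N=4,\\[3pt]
\big(6\pi K^{-1}\big)^{\frac1{q-4}}\,\varepsilon^{\frac1{2q-8}}, & N=3,
\end{cases} \tag{3}
$$

*and consequently*

$$
\lambda_\varepsilon\sim
\begin{cases}
\varepsilon^{-\frac{p-2}{2q-4}}, & N\ge5,\\[3pt]
\big(\varepsilon\log\frac1\varepsilon\big)^{-\frac1{q-2}}, & N=4,\\[3pt]
\varepsilon^{-\frac1{q-4}}, & N=3.
\end{cases} \tag{4}
$$

The main theorem of Moroz and Muratov [MM, Theorem 2.5] consists of the convergence in $D^1$, $L^q$ and $C^2$, the estimate (4), and (3) with $\sim$ in place of $\simeq$. The arXiv statement prints the prefactor of $v_\varepsilon$ as $\lambda_\varepsilon^{1/(p-2)}$. This is a misprint for $\lambda_\varepsilon^{2/(p-2)}=\lambda_\varepsilon^{(N-2)/2}$, the factor used in their proof.

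### Known proofs

The asymptotics were first derived formally by Muratov and Vanden-Eijnden [MV]. The proof in [MM] runs through sixteen lemmas and corollaries. It uses:

- a constrained minimization problem, whose minimum is estimated with separate test functions for $N=3$, $N=4$ and $N\ge5$;
- concentration–compactness and the classification of Sobolev optimizers, to identify the limit;
- a lower barrier and a comparison principle, to match the bounds for $N=3,4$;
- an $L^\infty$ bound and the Calderón–Zygmund and Schauder estimates, to obtain $C^2$ convergence.

Albalawi, Mercuri and Moroz [AMM] extended this variational scheme to quasilinear equations. Lewin and Rota Nodari [LR] studied the mass of $u_\varepsilon$ and its derivative, taking the convergence from [MM]. I know of no earlier proof of the full theorem by a different method.

Two other approaches apply to closely related problems. For $N=3$, Coles and Gustafson [CG] constructed solutions near $U$ by resolvent expansions and a Lyapunov–Schmidt argument, for a class of perturbations that includes ours. They obtained error estimates, and their leading coefficient agrees with (3) after rescaling. For a focusing subcritical perturbation, Akahori, Ibrahim, Ikoma, Kikuchi and Nawa [AIIKN] proved convergence to $U$ and a uniform decay bound using least-energy estimates, the Kelvin transform and Moser iteration. See also [AM] for $N=3,4$.

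### What is new and what is borrowed

The contribution is an elementary proof of the full theorem, for all $N\ge3$ and $q>p$, which needs none of the tools listed above. It also sharpens the two-sided bounds of [MM] to the limits (3).

Normalizing by the maximum is standard, and our notation $\alpha,\beta$ follows [AIIKN]. Comparing a radial solution with $U$ through a Pohozaev-type function is an idea of Atkinson and Peletier [AP], used for slightly subcritical ground states in [GS, GPPS]. Lemma 1 adapts that idea to (1). The behaviour of $(-\Delta+\alpha)^{-1}$ as $\alpha\to0$, which underlies Lemma 4, also plays a role in [CG, AM].

The key additional observation is Lemma 2. The usual comparison with $U$ is made at the origin, and it would degenerate if $u_\varepsilon(0)$ approached $1$. We compare instead at a radius where the solution has dropped by a fixed factor. This gives a reverse Hölder inequality with a constant independent of $\varepsilon$, which forces both perturbation terms to vanish and replaces the whole variational argument.

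## 2. Proof

### Normalization

Write $a=u_\varepsilon(0)$ and $v=v_\varepsilon=u_\varepsilon(\lambda_\varepsilon\,\cdot)/a$. Then $0<v\le v(0)=1$. Since $\lambda_\varepsilon^2=a^{2-p}$, equation (1) becomes

$$
-\Delta v=f(v):=v^{p-1}-\alpha v-\beta v^{q-1},
\qquad \alpha=\varepsilon a^{2-p},\quad \beta=a^{q-p}. \tag{5}
$$

In particular,

$$
\varepsilon=\alpha\,\beta^{\frac{p-2}{q-p}}. \tag{6}
$$

Integrating (5) gives $r^{N-1}v'(r)=-\int_0^r f(v(t))\,t^{N-1}dt$. The right side has a finite limit as $r\to\infty$. This limit is zero, since otherwise $v$ would decay like $r^{2-N}$ rather than exponentially. Thus $\int f(v)=0$, that is,

$$
\alpha\int v+\beta\int v^{q-1}=\int v^{p-1}. \tag{7}
$$

It also follows that $v'(r)=r^{1-N}\int_r^\infty f(v(t))\,t^{N-1}dt$ decays exponentially.

### Step 1. A monotonicity formula

**Lemma 1.** *For every $\varepsilon\in(0,\varepsilon_*)$,*

$$
\alpha\int v^2=\kappa\beta\int v^q. \tag{8}
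$$

*Moreover, there is a nondecreasing function $\mu\ge0$ on $(0,\infty)$ such that*

$$
v(r)=U\big(\mu(r)\,r\big),\qquad \mu(0+)^2=1-\alpha-\beta. \tag{9}
$$

*Proof.* Define

$$
H(r)=\frac p2\,r^Nv'^2+Nr^{N-1}vv'+r^Nvf(v).
$$

Then $H(0)=H(\infty)=0$. The equation $v''=-\frac{N-1}{r}v'-f(v)$ gives

$$
\begin{aligned}
(r^Nv'^2)'&=-(N-2)r^{N-1}v'^2-2r^Nv'f(v),\\
(r^{N-1}vv')'&=r^{N-1}v'^2-r^{N-1}vf(v),\\
(r^Nvf(v))'&=Nr^{N-1}vf(v)+r^Nv'\big(f(v)+vf'(v)\big).
\end{aligned}
$$

Since $\frac p2(N-2)=N$, the terms with $r^{N-1}$ cancel in $H'$, and

$$
H'=r^Nv'\big(vf'(v)-(p-1)f(v)\big)
=-r^Nvv'\,\big[(q-p)\beta v^{q-2}-(p-2)\alpha\big]. \tag{10}
$$

The right side equals $-r^N\big(\frac{q-p}{q}\beta v^q-\frac{p-2}{2}\alpha v^2\big)'$. Its integral over $(0,\infty)$ vanishes, so an integration by parts yields (8).

In (10), the factor $-r^Nvv'$ is nonnegative and the bracket is nonincreasing in $r$. Hence, for each $r>0$, either $H'\ge0$ on $(0,r)$ or $H'\le0$ on $(r,\infty)$. In both cases $H(r)\ge0$.

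Now let $w=v^{-\frac2{N-2}}$, so that $w'=-\frac2{N-2}v^{-p/2}v'$. Using the equation once more,

$$
\Big(\frac{w'}r\Big)'
=\frac2{N-2}\,\frac{\frac p2v'^2+\frac1r vv'-vv''}{r\,v^{1+p/2}}
=\frac2{N-2}\,\frac{H}{r^{N+1}v^{1+p/2}}\ \ge 0 .
$$

So $w'(r)/r$ is nondecreasing. Its limit at $0$ is $\frac{2f(1)}{N(N-2)}$, because $v'(r)/r\to-f(1)/N$. Therefore

$$
\mu(r)^2:=N(N-2)\,\frac{w(r)-1}{r^2}
=N(N-2)\int_0^1\frac{w'(tr)}{tr}\,t\,dt
$$

is nondecreasing and tends to $f(1)=1-\alpha-\beta$ as $r\to0$. It is nonnegative since $w\ge1$. Solving this definition for $v$ gives (9). ∎

### Step 2. Both perturbations vanish

**Lemma 2.** *There is $C=C(N,q)$ such that*

$$
\alpha\le\kappa\beta\le C\alpha^{\frac1{q-1}}. \tag{11}
$$

*Consequently $\alpha\to0$ and $\beta\to0$ as $\varepsilon\to0$.*

*Proof.* Choose $R=R_\varepsilon>0$ with $v(R)=U(1)$, so that $\mu(R)=1/R$. For $r\le R$ we have $U(1)\le v(r)\le1$. For $r\ge R$, Lemma 1 gives $v(r)\le U(r/R)$. Writing $|B_1|$ for the volume of the unit ball, we obtain

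$$
\int v^{p-1}\le R^N\Big(|B_1|+\int U^{p-1}\Big),
\qquad
\int v^q\ge R^N|B_1|\,U(1)^q .
$$

Here $\int U^{p-1}<\infty$, since $U^{p-1}=O(r^{-N-2})$. The unknown radius $R$ cancels in the quotient, and with (7) we get

$$
\alpha\int v\le\int v^{p-1}\le C_0\int v^q,\qquad C_0=C_0(N,q).
$$

Let $\theta=\frac1{q-1}$, so that $2=(1-\theta)+\theta q$. By $v\le1$ and Hölder's inequality,

$$
\int v^q\le\int v^2\le\Big(\int v\Big)^{1-\theta}\Big(\int v^q\Big)^{\theta}
\le\Big(\frac{C_0}\alpha\Big)^{1-\theta}\int v^q .
$$

Multiplying by $\alpha/\int v^q$ and using (8) gives (11).

By (6) and the first inequality in (11), $\varepsilon\ge\alpha\,(\alpha/\kappa)^{\frac{p-2}{q-p}}$. Hence $\alpha\to0$, and the second inequality in (11) gives $\beta\to0$. ∎

### Step 3. Convergence to $U$

From now on $\varepsilon$ is so small that $\alpha+\beta\le\frac34$. Lemma 1 then gives $\mu\ge\frac12$, so

$$
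0<v(r)\le U(r/2)\qquad\text{for all } r\ge0. \tag{12}
$$

**Lemma 3.** *As $\varepsilon\to0$, we have $v\to U$ in $L^s(\mathbb R^N)$ for all $s>\frac N{N-2}$, in $C^2(\mathbb R^N)$, and in $D^1(\mathbb R^N)$.*

*Proof.* The function $h=v-U$ is radial, and $h(0)=0$. Since $v$ and $U$ take values in $(0,1]$, their equations and the radial form of the Laplacian give

$$
|\Delta h|\le(p-1)|h|+\alpha+\beta,
\qquad
\frac{h'(r)}r=\int_0^1(\Delta h)(tr)\,t^{N-1}dt. \tag{13}
$$

*Uniform and $L^s$ convergence.* Put $d(r)=(p-1)\max_{[0,r]}|h|+\alpha+\beta$. By (13), $|h'(r)|\le r\,d(r)$, and so

$$
d(r)\le\alpha+\beta+(p-1)\int_0^r t\,d(t)\,dt .
$$

Gronwall's inequality gives $d(r)\le(\alpha+\beta)e^{(p-1)r^2/2}$. Thus $h\to0$ locally uniformly. By (12), $|h(r)|\le U(r/2)$. Hence $h\to0$ uniformly on $\mathbb R^N$ and, by dominated convergence, in $L^s$ for $s>\frac N{N-2}$.

*Convergence in $C^2$.* By (13), both $\Delta h$ and $h'/r$ now tend to zero uniformly. So does $h''=\Delta h-(N-1)h'/r$. The eigenvalues of the Hessian of $h$ are $h''$ and $h'/r$, so the Hessian tends to zero uniformly. The mean value theorem on $[r,r+1]$ gives $\|h'\|_\infty\le2\|h\|_\infty+\|h''\|_\infty\to0$.

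*Convergence in $D^1$.* By (5) and (7), $\|\Delta h\|_1\le2\int v^{p-1}+\int U^{p-1}$, which is bounded by (12). Since $r^{N-1}hh'=O(r^{2-N})$ at infinity, we may integrate by parts:

$$
\int|\nabla h|^2=-\int h\,\Delta h\le\|h\|_\infty\|\Delta h\|_1\to0. \qquad ∎
$$

### Step 4. The $L^2$ norm

**Lemma 4.** *As $\varepsilon\to0$,*

$$
\int v^2\simeq
\begin{cases}
\|U\|_2^2, & N\ge5,\\
64\pi^2\log\frac1\alpha, & N=4,\\
6\pi\,\alpha^{-1/2}, & N=3.
\end{cases}
$$

*Proof.* If $N\ge5$, then $2>\frac N{N-2}$ and Lemma 3 applies.

Otherwise, put $L=\alpha^{-1/2}$ if $N=3$ and $L=\log\frac1\alpha$ if $N=4$. Then $L\to\infty$, and for each fixed $\delta>0$,

$$
\int_{|\xi|<\delta}\frac{d\xi}{(|\xi|^2+\alpha)^2}
=|\mathbb S^{N-1}|\,\alpha^{\frac{N-4}2}\int_0^{\delta/\sqrt\alpha}\frac{t^{N-1}\,dt}{(1+t^2)^2}
\simeq\pi^2L. \tag{14}
$$

Indeed, for $N=3$ the sphere has area $4\pi$ and the last integral tends to $\pi/4$. For $N=4$ the area is $2\pi^2$ and the integral is $\frac12\log\frac1\alpha+O(1)$.

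Write (5) as $(-\Delta+\alpha)v=g$, where $g=v^{p-1}-\beta v^{q-1}$, and let $\hat g(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx$. By Plancherel's theorem,

$$
\int v^2=(2\pi)^{-N}\int_{|\xi|<\delta}\frac{|\hat g(\xi)|^2}{(|\xi|^2+\alpha)^2}\,d\xi+E,
\qquad 0\le E\le\delta^{-2}\|\nabla v\|_2^2 . \tag{15}
$$

For fixed $\delta$, the term $E$ is bounded by Lemma 3.

By Lemmas 2 and 3, the bound (12) and dominated convergence, $g\to U^{p-1}$ in $L^1$. Hence $\hat g$ converges uniformly to a continuous function whose value at $0$ is $M:=\int U^{p-1}$. Given $\eta\in(0,M)$, we can therefore fix $\delta$ so that $|\hat g(\xi)-M|<\eta$ for $|\xi|<\delta$ and all small $\varepsilon$.

By (14) and (15), the lower and upper limits of $L^{-1}\int v^2$ then lie between $(2\pi)^{-N}\pi^2(M-\eta)^2$ and $(2\pi)^{-N}\pi^2(M+\eta)^2$. Letting $\eta\to0$ gives

$$
\int v^2\simeq(2\pi)^{-N}\pi^2M^2L .
$$

Finally, $-\Delta U=U^{p-1}$ gives

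$$
M=-|\mathbb S^{N-1}|\lim_{r\to\infty}r^{N-1}U'(r)
=\frac{|\mathbb S^{N-1}|}{N}\big(N(N-2)\big)^{N/2}.
$$

So $M=4\sqrt3\,\pi$ for $N=3$ and $M=32\pi^2$ for $N=4$, which yields the stated constants. ∎

### Step 5. The rates

Lemma 3 proves the convergence statements of the Theorem. It also gives $\kappa\int v^q\to K$, so (8) becomes

$$
K\beta\simeq\alpha\int v^2,
\qquad\text{equivalently}\qquad
K a^{q-2}\simeq\varepsilon\int v^2 . \tag{16}
$$

It remains to insert Lemma 4.

**Case $N\ge5$.** We get $Ka^{q-2}\simeq\|U\|_2^2\,\varepsilon$.

**Case $N=3$.** Here $p=6$ and $\alpha=\varepsilon a^{-4}$. Hence $Ka^{q-2}\simeq6\pi\varepsilon^{1/2}a^2$, that is, $a^{q-4}\simeq6\pi K^{-1}\varepsilon^{1/2}$.

**Case $N=4$.** Here $p=4$ and $K\beta\simeq64\pi^2\alpha\log\frac1\alpha$. Taking logarithms gives $\log\frac1\beta\simeq\log\frac1\alpha$. By (6),

$$
\log\frac1\varepsilon=\log\frac1\alpha+\frac2{q-4}\log\frac1\beta
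\simeq\frac{q-2}{q-4}\log\frac1\alpha .
$$

So (16) gives $Ka^{q-2}\simeq64\pi^2\,\frac{q-4}{q-2}\,\varepsilon\log\frac1\varepsilon$. Since

$$
K=\frac{q-4}q\cdot2\pi^2\int_0^\infty\frac{r^3\,dr}{(1+r^2/8)^q}
=\frac{64\pi^2(q-4)}{q(q-1)(q-2)},
$$

we conclude that $a^{q-2}\simeq q(q-1)\,\varepsilon\log\frac1\varepsilon$.

This proves (3) in every dimension. Since $\lambda_\varepsilon=a^{-(p-2)/2}$, estimate (4) follows, and the Theorem is proved. ∎
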